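\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uP}{\overline{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Clouds and random sets]{Clouds and random sets: a characterization of 2-monotone clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cloud describes a set of probabilities by two nested membership functions. Comonotonic clouds are known to be random sets, while some other clouds are not even 2-monotone. This paper gives a necessary and sufficient condition separating the two behaviours, for arbitrary Borel clouds on Polish spaces. There is no intermediate case: every 2-monotone cloud is a random set. The condition rests on an exact formula for the upper probability of any event under any cloud. More generally, a conjunction of $k$ possibility distributions is a random set as soon as it is $k$-monotone, and the order $k$ is optimal.
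\end{abstract}

\maketitle

\section{Introduction}

How easily an imprecise probability model can be used depends largely on its lower probability. If it is 2-monotone, lower expectations are Choquet integrals. If it comes from a random set, they can also be estimated by sampling. One would therefore like to know which members of a given family of models have these properties.

For Neumaier's clouds~\cite{Neu}, this question was studied by Destercke, Dubois and Chojnacki~\cite{DDC2}. They identify comonotonic clouds with generalized p-boxes, which are random sets~\cite{DDC1}, and they exhibit a cloud that is not 2-monotone. Their Proposition~4\footnote{Statements of \cite{DDC2} are quoted from its arXiv version.} asserts that, on a finite set, 2-monotonicity fails whenever an upper cut and a lower cut overlap without covering the space. The remaining clouds are left aside. Later, Troffaes and Destercke~\cite{TD} computed the natural extension of p-boxes on arbitrary totally preordered spaces. For two possibility measures on a finite set, Miranda, Troffaes and Destercke~\cite{MTD} determined when their minimum is a possibility measure, and showed that it is 2-alternating if the union of the two credal sets is convex. To our knowledge, no characterization of 2-monotone clouds has been given, even on finite sets.

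The present paper gives one, with no finiteness or continuity assumption (Theorem~\ref{thm:main}). A cloud is 2-monotone if and only if it is a random set, and this happens exactly when an explicit inequality holds for each pair of cuts. The characterization also corrects Proposition~4 of~\cite{DDC2}: overlapping cuts do not always destroy 2-monotonicity, although pairs of cuts are indeed the right events to test.

Section~\ref{sec:clouds} computes the upper probability induced by a cloud. Section~\ref{sec:nature} states the characterization and draws its consequences. Section~\ref{sec:many} deals with any finite number of possibility distributions. The longer proofs are collected in the appendix.

\section{Clouds and their upper probabilities}\label{sec:clouds}

Throughout, $X$ is a Polish space, for instance a finite set or $\mathbb{R}^d$. Events are Borel sets, probabilities are $\sigma$-additive, and $\lambda$ is Lebesgue measure.

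\begin{defn}
A cloud $[\delta,\pi]$ is a pair of Borel maps $\delta,\pi:X\to[0,1]$ with $\delta\le\pi$. Writing
\[
L_s=\{x\mid\pi(x)\le s\},\qquad C_t=\{x\mid\delta(x)\ge t\},
\]
its credal set is
\[
\cP=\{P\mid P(L_s)\le s\text{ and }P(C_t)\le 1-t\text{ for all }s,t\in[0,1]\}.
\]
\end{defn}

The set $L_s$ is the complement of the upper cut $B_{\overline{s}}$ of \cite{DDC2}. We always assume $\cP\neq\emptyset$, and we do not need the usual conditions that $\pi$ reach $1$ and $\delta$ reach $0$. The upper and lower probabilities are $\uP(A)=\sup_{P\in\cP}P(A)$ and $\lP(A)=1-\uP(A^c)$. The cloud is called $k$-monotone when $\lP$ is.\footnote{That is, $\lP(\bigcup_{i=1}^rA_i)\ge\sum_{\emptyset\ne I\subseteq\{1,\dots,r\}}(-1)^{|I|+1}\lP(\bigcap_{i\in I}A_i)$ for any $r\le k$ events; $\infty$-monotone means $k$-monotone for all $k$. For $k=2$ this amounts to $\uP(A\cap B)+\uP(A\cup B)\le\uP(A)+\uP(B)$.}

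By a \emph{random set} we mean a probability $\nu$ on a cube $[0,1]^k$, together with a multimapping $\Gamma$ from the cube to $X$ that has a Borel graph and is non-empty $\nu$-almost everywhere. It \emph{represents} $\cP$ if, for all events $A$,\footnote{Projections of Borel sets are analytic, hence universally measurable. We also use the Jankov--von Neumann theorem: a multimapping between Polish spaces with Borel graph has a universally measurable selection on the set where it is non-empty \cite[18.1 and 21.10]{Kec}.}
\[
\uP(A)=\nu\{u\mid\Gamma(u)\cap A\ne\emptyset\}.
\]
In that case $\lP(A)=\nu\{u\mid\Gamma(u)\subseteq A\}$ is a belief function, and it is $\infty$-monotone by inclusion--exclusion. Since $\cP$ is defined by bounds on events, it is then exactly the set of probabilities dominating this belief function.

\subsection{A covering formula}

Attach to each $x\in X$ the interval $I_x=[\delta(x),\pi(x)]$.

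\begin{defn}
A closed interval of $[0,1]$, possibly a single point, is \emph{hidden} if it is contained in an open interval $(\delta(y),\pi(y))$ with $y\in X$, and \emph{exposed} otherwise. A \emph{cover} of an event $A$ is a finite or countable family of exposed intervals such that each $I_x$, $x\in A$, is contained in one of them. We denote by $\ell(A)$ the infimum of the total lengths of the covers of $A$.
\end{defn}

Enlarging an exposed interval keeps it exposed, and intervals containing $0$ or $1$ are exposed. A cloud is comonotonic, meaning that $\delta(y)<\delta(x)$ implies $\pi(y)\le\pi(x)$, exactly when every $I_x$ is exposed.

The interval $[t,s]$ is exposed if and only if $L_s\cup C_t=X$. Every $P\in\cP$ then satisfies $P(L_s\cap C_t)\le s+(1-t)-1=s-t$. As $L_s\cap C_t=\{x\mid I_x\subseteq[t,s]\}$, summing over a cover gives
\begin{equation}\label{eq:easy}
\uP(A)\le\ell(A).
\end{equation}
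This bound is always exact.

\begin{prop}\label{prop:cover}
For every cloud and every event $A$, $\uP(A)=\ell(A)$. Moreover, almost every point of $[0,1]$ belongs to some $I_x$.
\end{prop}

The proof is in the appendix. It applies linear programming duality to finite subsets of $X$ and concludes by compactness. For non-comonotonic clouds, the formula gives the exact value lying between the outer and inner approximations of \cite[Sections~3.2 and~3.3]{DDC2}.

\section{The nature of 2-monotone clouds}\label{sec:nature}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
For a cloud $[\delta,\pi]$ with non-empty credal set, the following statements are equivalent:
\begin{enumerate}[(i)]
\item The cloud is 2-monotone.
\item For all $s,t\in[0,1]$,
\begin{equation}\label{eq:test}
\ell(L_s\cap C_t)+\ell(L_s\cup C_t)\le 1+s-t.
\end{equation}
\item There is a cloud $[\delta',\pi']$ on $X$ such that $\cP$ is represented by the random set
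\begin{equation}\label{eq:diag}
\Gamma(\alpha)=\{x\mid\delta'(x)\le\alpha\le\pi'(x)\},\qquad\alpha\text{ uniform on }[0,1].
\end{equation}
\item $\cP$ is represented by some random set.
\item The cloud is $\infty$-monotone.
\end{enumerate}
\end{theorem}

The substance of the theorem is (ii)$\Rightarrow$(iii), which is proved in the appendix. Up to the treatment of endpoints, \eqref{eq:diag} is the random set that \cite{DDC2} uses as an inner approximation, built here from a second cloud. This construction thus accounts for all the random sets that represent clouds. In particular, a 2-monotone cloud on $n$ elements has at most $2n-1$ focal sets.

Checking \eqref{eq:test} never requires more than five intervals, as the next proposition shows. It is also proved in the appendix.

\begin{prop}\label{prop:five}
Inequality \eqref{eq:test} holds if $t>s$ or if $[t,s]$ is exposed. If $[t,s]$ is hidden, the infimum defining $\ell(L_s\cap C_t)$ may be restricted to covers by at most two intervals, and the one defining $\ell(L_s\cup C_t)$ to covers by at most three.
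\end{prop}

\subsection{Clouds with overlapping cuts}

The inclusions between cuts do not suffice to decide whether a cloud is 2-monotone.

\begin{exmp}\label{ex:four}
Let $X=\{v,w,x,y\}$ and $0.2<\theta<0.8$, and consider the cloud
\[
\begin{array}{c@{\hspace{10mm}}cccc}
 & v & w & x & y\\ \hline
\pi & 1 & 0.8 & \theta & 1\\
\delta & 0 & 0 & 0.2 & 0.2\\ \hline
\end{array}
\]
The exposed intervals are those containing $0$ or $1$. By Proposition~\ref{prop:cover}, events containing $v$, or both $w$ and $y$, have upper probability $1$. The other events containing $w$ or $y$ have upper probability $0.8$, and $\uP(\{x\})=\theta$.

For $L_{0.8}=\{w,x\}$ and $C_{0.2}=\{x,y\}$, inequality \eqref{eq:test} reads $\theta+1\le1.6$. So the cloud is not 2-monotone when $\theta>0.6$. When $\theta\le0.6$, replace $I_x$ by $[0.2,\,0.2+\theta]$ and keep the other three intervals. The random set \eqref{eq:diag} then has exactly the upper probabilities listed above.

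This random set is not equivalent to any generalized p-box. Each of the constraints $P(\{w,x\})\le0.8$ and $P(\{x,y\})\le0.8$ defines a facet of the three-dimensional polytope $\cP$, since it is the only non-trivial constraint that is tight at $(0.1,0.7,0.1,0.1)$, respectively $(0.1,0.1,0.1,0.7)$. A generalized p-box only bounds the probabilities of a chain of events. This chain would have to contain $\{w,x\}$ or its complement, and also $\{x,y\}$ or its complement, which is impossible.
\end{exmp}

In this example the cuts $B_{\overline{0.8}}=\{v,y\}$ and $C_{0.2}=\{x,y\}$ overlap, and both miss $w$. For $\theta\le0.6$ it is therefore a counterexample to Proposition~4 of \cite{DDC2} as stated. The following corollary gives a valid form of that proposition.

\begin{cor}\label{cor:como}
Let $[\delta,\pi]$ be a cloud.
\begin{enumerate}[(a)]
\item If it is comonotonic, it is represented by a random set.
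\item If some $I_x=[t,s]$ is hidden, and almost every point of $[0,1]$ belongs to some $I_z$ with $z\in L_s\cup C_t$, then it is not 2-monotone.
\item If $\delta$ and $\pi$ both take every value in $(0,1)$, then it is 2-monotone if and only if it is comonotonic.
\end{enumerate}
\end{cor}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:como}}]
(a) A hidden interval $[t,s]$ contains no $I_x$, so $L_s\cap C_t=\emptyset$ and \eqref{eq:test} holds. Proposition~\ref{prop:five} takes care of the other pairs $s,t$.

(b) Let $I_x\subseteq(\delta(y),\pi(y))$. An exposed interval containing $I_x$ contains $\delta(y)$ or $\pi(y)$. Hence
\begin{equation}\label{eq:hidden}
\ell(\{x\})\ge\min\{s-\delta(y),\ \pi(y)-t\}>s-t.
\end{equation}
Since $x\in L_s\cap C_t$ and $\ell(L_s\cup C_t)=1$, inequality \eqref{eq:test} fails.

(c) Suppose that $I_x=[t,s]$ is hidden. Each $\alpha\in(0,s]$ equals $\pi(z)$ for some $z\in L_s$, and each $\alpha\in[t,1)$ equals $\delta(z)$ for some $z\in C_t$. So (b) applies. The converse is (a).
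\end{proof}

Part (a) is in \cite{DDC2} for finite clouds and for continuous clouds on the real line; see also \cite{TD}. Part (c) applies to every continuous cloud on a connected space with $\inf\pi=0$ and $\sup\delta=1$.

\section{Conjunctions of several possibility distributions}\label{sec:many}

A cloud is the conjunction of the two possibility distributions $\pi$ and $1-\delta$ \cite[Proposition~1]{DDC2}. The equivalence of (i) and (iv) has a counterpart for any number of distributions, which need not be related to each other in any way.

\begin{theorem}\label{thm:k}
Let $k\ge2$, let $\pi_1,\dots,\pi_k:X\to[0,1]$ be Borel maps, and assume that the set
\[
\{P\mid P(\pi_j\le\alpha)\le\alpha\text{ for all }\alpha\in[0,1]\text{ and }j=1,\dots,k\}
\]
is not empty. Its lower probability $\lP$ is $k$-monotone if and only if, for some probability $\nu$ on $[0,1]^k$, it is represented by the random set
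\[
\Gamma(u)=\{x\mid\pi_j(x)\ge u_j\text{ for }j=1,\dots,k\}.
\]
In particular, if $\lP$ is $k$-monotone, it is $\infty$-monotone.
\end{theorem}

Describing a conjunction through joint laws of random sets goes back to Chateauneuf~\cite{Cha}, where the best joint law depends on the event. Here one law serves all events. The proof starts from the fact, used by Scarsini~\cite{Sca}, that the values of a $k$-monotone capacity on $k$-dimensional orthants define a measure. It does not depend on the previous sections.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:k}}]
Only the construction of $\nu$ from $k$-monotonicity needs proof. Let $h=2^{-n}$, let $e_I$ be the indicator vector of $I\subseteq\{1,\dots,k\}$, and note that $\Gamma(u)=\emptyset$ when a coordinate of $u$ exceeds $1$. For an event $A$ and a point $u$ of the grid $\{0,h,\dots,1\}^k$, put
\[
m_A(u)=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\,\lP\bigl(A\cap\Gamma(u+he_I)\bigr).
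\]
The $k$ sets $A\cap\Gamma(u+he_{\{j\}})$ lie in $A\cap\Gamma(u)$, and their intersections are the sets $A\cap\Gamma(u+he_I)$. So $k$-monotonicity gives $m_A(u)\ge0$. By telescoping over the grid,
\[
\sum_{v\ge u}m_A(v)=\lP(A\cap\Gamma(u)).
\]
Thus $m_A$ has total mass $\lP(A)$. In particular $\nu_n=m_X$ is a probability, and $\nu_n(u_j\ge\alpha)=\lP(\pi_j\ge\alpha)\ge1-\alpha$ for grid values $\alpha$.

If $\Gamma(u)\subseteq A$, then $m_A(u)=m_X(u)$. Hence $\lP(A)\ge\nu_n\{u\mid\Gamma(u)\subseteq A\}$. Passing to complements,
\[
\uP(A)\le\nu_n(D_A),\qquad\text{where }D_A=\{u\in[0,1]^k\mid\Gamma(u)\cap A\ne\emptyset\}.
\]

Let $\nu$ be the weak limit of a subsequence of $(\nu_n)$. The portmanteau theorem gives $\nu(u_j\ge\alpha)\ge1-\alpha$ for dyadic $\alpha$, and therefore $\nu(u_j\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$. If $K\subseteq X$ is compact and the restrictions of all $\pi_j$ to $K$ are continuous, then $D_K$ is compact, and the same theorem gives $\uP(K)\le\nu(D_K)$. By Lusin's theorem, $P(A)$ is the supremum of $P(K)$ over such sets $K\subseteq A$, for any probability $P$. So $\uP(A)\le\nu(D_A)$ for every event $A$, and in particular $\nu(D_X)=1$.

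Conversely, fix $A$. Select measurably $\xi(u)\in\Gamma(u)\cap A$ on $D_A$, and $\xi(u)\in\Gamma(u)$ on $D_X\setminus D_A$. The law $P$ of $\xi$ under $\nu$ satisfies $P(\pi_j\le\alpha)\le\nu(u_j\le\alpha)\le\alpha$ and $P(A)=\nu(D_A)$. Hence $\uP(A)=\nu(D_A)$.
\end{proof}

The order $k$ cannot be lowered. For $k=2$ this is shown by Example~\ref{ex:four} with $\theta>0.6$, and for larger $k$ by the next example.

\begin{exmp}
Let $k\ge3$ and $X=\{1,\dots,k\}$. Put $\pi_j(j)=\frac{k-2}{k-1}$ and $\pi_j=1$ elsewhere. Events with $k-1$ elements have lower probability $\frac1{k-1}$. Smaller events have lower probability $0$, because $\frac{k-2}{k-1}\ge\frac12$.

Consider the monotonicity inequality for distinct events $A_1,\dots,A_r$; repetitions do not affect it. It is an equality if one of the events equals their union. Otherwise its right side is $q/(k-1)$, where $q$ counts the $A_i$ with $k-1$ elements, and the union is $X$ as soon as $q>0$. So the inequality holds for $r\le k-1$, and fails for the $k$ complements of singletons. Thus $\lP$ is $(k-1)$-monotone but not $k$-monotone.
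\end{exmp}

\section{Conclusion}

Among clouds, the classes of 2-monotone capacities and of random sets coincide, and they are described by inequality \eqref{eq:test}. This common class strictly contains the generalized p-boxes, but it reduces to the comonotonic clouds when both distributions take all values in $(0,1)$. Outside this class, exact bounds on events remain available through Proposition~\ref{prop:cover}. Two questions are not addressed here: how closely a general cloud can be approximated by a random set, and whether a test as explicit as \eqref{eq:test} exists for three or more possibility distributions.

\section*{Appendix}

We use two classical results.
\begin{itemize}
\item The incidence matrix of the union of two laminar families of subsets of a finite set, in particular of two chains, is totally unimodular (Edmonds; see \cite[Theorem~41.11]{Sch}).
\item Tucker's theorem \cite{Tuc}. A finite family of finite sets can be ordered so that the sets containing any given element are consecutive, if and only if it has no \emph{asteroidal triple}. This means three of the sets such that any two of them are joined, in the bipartite incidence graph of sets and elements, by a path using no element of the third.
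\end{itemize}

The first lemma is a finite form of the covering formula.

\begin{lem}\label{lem:dual}
Let $Z$ be finite, let $c<d$, and let $\delta\le\pi$ map $Z$ into $[c,d]$. Let $Q$ be the set of non-negative measures $p$ on $Z$ such that
\[
p(Z)=d-c,\quad p(\pi\le s)\le s-c,\quad p(\delta\ge t)\le d-t\qquad(s,t\in[c,d]),
\]
and assume $Q\neq\emptyset$. For each $A\subseteq Z$ there are finitely many closed intervals in $[c,d]$, of total length $\max_{p\in Q}p(A)$, such that none lies in any $(\delta(y),\pi(y))$, $y\in Z$, and each $[\delta(x),\pi(x)]$, $x\in A$, lies in one of them.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dual}}]
It is enough to impose the inequalities for the values $s<d$ of $\pi$ and the values $t>c$ of $\delta$. By total unimodularity, the dual of $\max_{p\in Q}p(A)$ has an integral optimum. This provides lists $s_1,\dots,s_m<d$ and $t_1,\dots,t_{m'}>c$, possibly with repetitions, and an integer $N$, such that
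\begin{gather*}
\#\{i\mid\pi(x)\le s_i\}+\#\{i\mid\delta(x)\ge t_i\}-N\ge\mathbf 1_A(x)\qquad(x\in Z),\\
\sum_i(s_i-c)+\sum_i(d-t_i)-N(d-c)=\max_{p\in Q}p(A).
\end{gather*}
Since $Q\ne\emptyset$, some $x$ has $\delta(x)=c$, and its inequality gives $m\ge N$. Symmetrically, $m'\ge N$. Add $m'-N$ copies of $d$ to the first list and $m-N$ copies of $c$ to the second, and replace $N$ by $m+m'-N$. Both relations are preserved, and both lists now have length $N$. Sort them increasingly. The relations become
\[
\#\{i\mid t_i\le\delta(x)\}\ge\#\{i\mid s_i<\pi(x)\}+\mathbf 1_A(x),\qquad\sum_i(s_i-t_i)=\max_{p\in Q}p(A).
\]
So $s_i<\pi(y)$ implies $t_i\le\delta(y)$, that is, $Z=\{\pi\le s_i\}\cup\{\delta\ge t_i\}$. As $Q\neq\emptyset$, this forces $t_i\le s_i$. It also shows that $[t_i,s_i]$ lies in no $(\delta(y),\pi(y))$. Finally, for $x\in A$, the index $i=1+\#\{j\mid s_j<\pi(x)\}$ satisfies $i\le N$, $t_i\le\delta(x)$ and $\pi(x)\le s_i$.
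\end{proof}

The credal set of a cloud may contain no finitely supported probability, so the levels at which the cloud is thin need separate treatment. Put
\[
O=\bigcup_{x\in X}(\delta(x),\pi(x)),\qquad X_0=\{x\mid\delta(x)=\pi(x)\notin O\},\qquad T_A=\pi(A\cap X_0).
\]
For a component $G$ of the open set $O$, let $X_G=\{x\mid I_x\cap G\ne\emptyset\}$. If $x\in X_G$, then $I_x$ lies in the closure $\overline G$. The sets $X_G$ and $X_0$ partition $X$.

\begin{lem}\label{lem:approx}
Almost every point of $[0,1]$ belongs to some $I_x$. Moreover, given an event $A_0$ and $\eps>0$, there is a non-negative measure $P_0$ with $P_0(A_0)\ge\lambda(T_{A_0})$ and the following property: for every event $A$, some finitely supported non-negative measure $p$ satisfies
\[
P_0+p\in\cP,\qquad p(A)\ge\ell(A)-\lambda(T_A)-\eps.
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:approx}}]
\emph{Step 1.} The function $\ell$ is countably subadditive, and every closed interval not contained in $O$ is exposed. Covering $T_A$ by intervals that meet it, and $X_G$ by $\overline G$, we get
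\begin{equation}\label{eq:parts}
\ell(A\cap X_0)\le\lambda(T_A),\qquad\ell(X_G)\le\lambda(G).
\end{equation}
By \eqref{eq:easy}, $1\le\ell(X)\le\lambda(T_X)+\lambda(O)$. As $T_X$ and $O$ are disjoint, this proves the first assertion.

\emph{Step 2.} Fix a component $G$ and an interval $W=[c,d]\subset G$ with $c<d$. By compactness, there are a finite set $Z_0\subseteq X_G$ and $\kappa>0$ such that every subinterval of $W$ shorter than $\kappa$ lies in $(\delta(y),\pi(y))$ for some $y\in Z_0$.

Let $Z$ be finite with $Z_0\subseteq Z\subseteq X_G$. Truncate $\delta$ and $\pi$ on $Z$ by moving their values to the nearest point of $W$, and let $Q_Z$ be the resulting polytope of Lemma~\ref{lem:dual}. It is non-empty, since it contains the image of $\lambda|_W$ under a step function $\alpha\mapsto y\in Z_0$ with $\alpha\in I_y$. In terms of the original cloud, each $p\in Q_Z$ has mass $\lambda(W)$ and satisfies
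\begin{equation}\label{eq:piece}
p(L_s)\le\lambda(W\cap[0,s]),\qquad p(C_t)\le\lambda(W\cap[t,1])\qquad(s,t\in[0,1]).
\end{equation}
Let $v_W(A)=\sup_Z\max_{p\in Q_Z}p(A)$. We claim that
\begin{equation}\label{eq:claim}
\ell(A\cap X_G)\le v_W(A)+\lambda(G\setminus W).
\end{equation}

Take the intervals given by Lemma~\ref{lem:dual} for $A\cap Z$, and keep one copy of each maximal one. At most one of them contains $c$; extend it to $\inf G$. At most one contains $d$; extend it to $\sup G$. The resulting closed intervals lie in $\overline G$, and for the original cloud they have three properties:
\begin{itemize}
\item their total length is at most $v_W(A)+\lambda(G\setminus W)$;
\item none lies in any $(\delta(y),\pi(y))$ with $y\in Z$;
\item each $I_x$ with $x\in A\cap Z$ lies in one of them.
\end{itemize}
The intervals that were not extended have length at least $\kappa$. So there are at most $N=2+\lceil1/\kappa\rceil$ intervals in all, and we pad the list with copies of $\{\inf G\}$ to get exactly $N$.

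The $N$-tuples of closed subintervals of $\overline G$ with these three properties thus form a non-empty compact set, which shrinks as $Z$ grows. By the finite intersection property, one tuple works for all $Z$. Its intervals are exposed, because an interval in $\overline G$ can only be hidden by an element of $X_G$. This tuple is a cover of $A\cap X_G$, which proves \eqref{eq:claim}.

\emph{Step 3.} Choose intervals $W_1,\dots,W_r$ as in Step 2, in distinct components, with $\lambda(O\setminus\bigcup_jW_j)\le\eps/2$. Let $S=[0,1]\setminus\bigcup_jW_j$. By Step 1 we can select measurably, for almost every $\alpha\in S$, an element $\xi(\alpha)$ with $\alpha\in I_{\xi(\alpha)}$, taking $\xi(\alpha)\in A_0$ when $\alpha\in T_{A_0}$. Let $P_0$ be the image of $\lambda|_S$ under $\xi$. Then $P_0(A_0)\ge\lambda(T_{A_0})$, and $P_0$ satisfies \eqref{eq:piece} with $S$ in place of $W$.

Given $A$, inequalities \eqref{eq:parts} and \eqref{eq:claim} yield
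\[
\ell(A)\le\lambda(T_A)+\sum_jv_{W_j}(A)+\eps/2.
\]
For each $W_j$, pick $p_j$ in one of its polytopes $Q_Z$, in such a way that $p=\sum_jp_j$ satisfies $p(A)\ge\sum_jv_{W_j}(A)-\eps/2$. Adding the inequalities \eqref{eq:piece} shows that $P_0+p\in\cP$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cover}}]
Lemma~\ref{lem:approx} with $A_0=A$ gives $\uP(A)\ge\ell(A)-\eps$ for all $\eps>0$, and \eqref{eq:easy} is the opposite inequality. The last assertion is part of the lemma.
\end{proof}

The next lemma is the finite core of Theorem~\ref{thm:main}. Its second step is the standard link between edge directions and submodularity (see \cite{Fuj}).

\begin{lem}\label{lem:finite}
Let $\mathcal L$ and $\mathcal C$ be chains of subsets of a finite set $Z$, and let
\[
Q=\{p\in\mathbb R_+^Z\mid p(Z)=m,\ p(L)\le a_L\ (L\in\mathcal L),\ p(C)\le b_C\ (C\in\mathcal C)\}
\]
be non-empty. Assume that
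\begin{equation}\label{eq:hyp}
q(L\cap C)+p(L\cup C)\le a_L+b_C\qquad(p,q\in Q,\ L\in\mathcal L,\ C\in\mathcal C).
\end{equation}
Then there are closed intervals $J_x\subseteq[0,m]$, $x\in Z$, such that $f(A)=\max_{p\in Q}p(A)$ equals $\lambda(\bigcup_{x\in A}J_x)$ for all $A\subseteq Z$.
\end{lem}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:finite}}]
The case $m=0$ is trivial, so we rescale to $m=1$. Write $e_x$ for the unit mass at $x$.

\emph{Step 1: every edge of $Q$ is parallel to some $e_x-e_y$.} Let $p$ be the midpoint of an edge with endpoints $p\pm\eta$. If the constraint on a set is tight at $p$, then $\eta$ gives this set mass $0$. If $L\in\mathcal L$ and $C\in\mathcal C$ are both tight, then $p(L\cap C)+p(L\cup C)=a_L+b_C$, and \eqref{eq:hyp} with $q=p\pm\eta$ gives $\eta(L\cap C)=0$. Also $\eta(Z)=0$.

Each atom of the algebra generated by the tight sets has the form $(L\setminus L')\cap(C\setminus C')$, where $L'\subset L$ and $C'\subset C$ are tight or equal to $\emptyset$ or $Z$. So $\eta$ gives mass $0$ to every atom. As $\eta\ne0$, some atom contains $x,y$ with $\eta(x)>0>\eta(y)$. Both $p(x)$ and $p(y)$ are positive, and no tight set separates $x$ from $y$. Hence $p\pm\eps(e_x-e_y)\in Q$ for small $\eps$. Since the edge is a face of $Q$, it contains these two points.

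\emph{Step 2: $Q$ is represented by a random set.} Let $A_1\subseteq A_2$, and let $p$ be a vertex maximizing $p(A_1)+p(A_2)$. If $p$ did not maximize one of the two terms, an edge leaving $p$ would increase that term. But along $e_x-e_y$ the two terms never vary in opposite directions, so the sum would increase. Thus $p$ maximizes both. With $A_1=A\cap B$ and $A_2=A\cup B$ we obtain
\[
f(A\cap B)+f(A\cup B)=p(A)+p(B)\le f(A)+f(B).
\]
Now $Q$ is the conjunction of $\pi_1(x)=\min(\{1\}\cup\{a_L\mid x\in L\in\mathcal L\})$ and of the map $\pi_2$ defined likewise from $\mathcal C$. Theorem~\ref{thm:k} therefore provides non-empty focal sets $E$ with positive masses, such that $f(A)$ is the total mass of those meeting $A$. Any way of sharing the mass of each focal set among its elements gives a probability dominated by $f$, hence a point of $Q$.

\emph{Step 3: the focal sets have no asteroidal triple.} Suppose $E_1,E_2,E_3$ is one, and fix $i\in\{1,2,3\}$. For each focal set $E$, let $E^*=E\setminus E_i$ if this set is non-empty, and $E^*=E$ otherwise. Let $p\in Q$ share the mass of each $E$ evenly over $E^*$. Small transfers in either direction between two elements of the same $E^*$ keep $p$ in $Q$. So a set that is tight at $p$ either contains $E^*$ or is disjoint from it.

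Take $y\in E_i$, and an element $x$ on a path that joins the other two sets and avoids $E_i$. We have $p(y)>0$ and $p(Z\setminus E_i)=f(Z\setminus E_i)$. By this equality, $p+\eps(e_x-e_y)\notin Q$ for all $\eps>0$. So some tight set $S_i\in\mathcal L\cup\mathcal C$ contains $x$ but not $y$. As $E_i^*=E_i$, the set $S_i$ is disjoint from $E_i$. Consecutive elements of the path lie in a common $E^*$, so $S_i$ contains all the elements of the path.

Thus $S_i$ meets $E_j$ exactly when $j\ne i$. The sets $S_1,S_2,S_3$ are then pairwise incomparable, which is impossible in a union of two chains.

\emph{Step 4.} Order the focal sets as in Tucker's theorem, and cut $[0,1]$ into consecutive closed segments whose lengths are their masses. Let $J_x$ be the union of the segments of the focal sets containing $x$, or $\{0\}$ if there are none. These intervals have the required property.
\end{proof}

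\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(i) are immediate. Under (i), Proposition~\ref{prop:cover} bounds the left side of \eqref{eq:test} by $\uP(L_s)+\uP(C_t)\le s+1-t$, which gives (ii). We now assume (ii) and prove (iii).

\emph{Step 1: reduction to finite events.} Let $\sigma(A)$ be the supremum of $\uP(Y)$ over the finite sets $Y\subseteq A\setminus X_0$. We claim that
\begin{equation}\label{eq:split}
\uP(A)=\lambda(T_A)+\sigma(A).
\end{equation}
Single points of $X_0$ have upper probability $0$ by \eqref{eq:parts}. So the measure $p$ of Lemma~\ref{lem:approx} satisfies $p(A)\le\sigma(A)$, which gives one inequality. For the other, apply the lemma with $A_0=A$ to a finite event $Y\subseteq A\setminus X_0$. It gives $\uP(A)\ge P_0(A)+p(Y)\ge\lambda(T_A)+\uP(Y)-\eps$.

\emph{Step 2: intervals for finitely many elements.} Let $Y\subseteq X\setminus X_0$ be finite, let $\eps>0$, and take $P_0$ from Lemma~\ref{lem:approx} with $A_0=\emptyset$. Let $Z\supseteq Y$ be a finite set supporting the measures $p$ that the lemma gives for all subsets $A$ of $Y$. Put
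\[
Q=\{p\in\mathbb R_+^Z\mid P_0+p\in\cP\}.
\]
This polytope has the form required in Lemma~\ref{lem:finite}. The chains consist of the traces of the sets $L_s$ and $C_t$ on $Z$, the total mass is $m=1-P_0(X)$, and
\[
a_L=\inf_{s:\,L_s\cap Z=L}\bigl(s-P_0(L_s)\bigr),\qquad b_C=\inf_{t:\,C_t\cap Z=C}\bigl(1-t-P_0(C_t)\bigr).
\]
For $p,q\in Q$, inequalities \eqref{eq:easy} and \eqref{eq:test} give
\[
(P_0+q)(L_s\cap C_t)+(P_0+p)(L_s\cup C_t)\le s+1-t.
\]
Subtracting $P_0(L_s)+P_0(C_t)$ and taking infima yields \eqref{eq:hyp}. So there are closed intervals $J_y\subseteq[0,1]$ with
\begin{equation}\label{eq:near}
\uP(A)-\eps\le\lambda\Bigl(\bigcup_{y\in A}J_y\Bigr)\le\uP(A)\qquad(A\subseteq Y).
\end{equation}

\emph{Step 3: intervals for all elements outside $X_0$.} Consider the pseudometric $\rho(x,y)=|\delta(x)-\delta(y)|+|\pi(x)-\pi(y)|$, and let $D$ be a countable $\rho$-dense subset of $X\setminus X_0$. Apply \eqref{eq:near} to finite sets increasing to $D$, with $\eps\to0$, and pass to a diagonal subsequence along which all endpoints converge. This gives closed intervals $J_y$, $y\in D$, such that
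\begin{equation}\label{eq:exact}
\uP(A)=\lambda\Bigl(\bigcup_{y\in A}J_y\Bigr)
\end{equation}
for all finite $A\subseteq D$.

An exposed interval containing $I_y$ can be enlarged to contain $I_x$ at a cost of at most $\rho(x,y)$. By Proposition~\ref{prop:cover}, it follows that
\begin{equation}\label{eq:lip}
\bigl|\uP(\{x_1,\dots,x_n\})-\uP(\{y_1,\dots,y_n\})\bigr|\le\sum_i\rho(x_i,y_i),
\end{equation}
where repetitions are allowed. In particular, for $x,y\in D$,
\[
\lambda(J_x\setminus J_y)=\uP(\{x,y\})-\uP(\{y\})\le\rho(x,y).
\]
Moreover $\uP(\{x\})>0$ for every $x\notin X_0$: either $I_x$ has positive length, or it is hidden and \eqref{eq:hidden} applies.

Let $y\in D$ tend to $x\notin X_0$. The intervals $J_y$ are Cauchy for the measure of the symmetric difference, and their lengths tend to $\uP(\{x\})>0$. So their endpoints converge, which defines an interval $J_x$ of positive length. The bound on $\lambda(J_x\setminus J_y)$ passes to the limit. Hence the endpoints of $J_x$ are $\rho$-continuous on $X\setminus X_0$, and so they are Borel. By \eqref{eq:lip}, equality \eqref{eq:exact} extends to all finite $A\subseteq X\setminus X_0$.

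A union of intervals of positive length differs from the union of their interiors by a countable set, and countably many of the interiors already have the same union. Therefore, for every event $A$,
\[
\sigma(A)=\lambda(H_A),\qquad\text{where }H_A=\bigcup_{x\in A\setminus X_0}J_x.
\]

\emph{Step 4: the second cloud.} For a measurable $S\subseteq[0,1]$, let $\psi_S(\alpha)=\lambda(S\cap[0,\alpha])$. This function is non-decreasing and absolutely continuous, with derivative $\mathbf 1_S$ almost everywhere. So $\lambda(\psi_S(R))=\lambda(R)$ for every measurable $R\subseteq S$. By \eqref{eq:split}, $\lambda(H_X)+\lambda(T_X)=1$. Define the Borel maps $\delta'\le\pi'$ by
\[
[\delta'(x),\pi'(x)]=
\begin{cases}
\psi_{H_X}(J_x)&\text{if }x\notin X_0,\\
\{\lambda(H_X)+\psi_{T_X}(\pi(x))\}&\text{if }x\in X_0.
\end{cases}
\]
The intervals of the first kind lie in $[0,\lambda(H_X)]$, and those of the second kind in $[\lambda(H_X),1]$. Their union over $x\in A$ thus has measure $\lambda(H_A)+\lambda(T_A)=\uP(A)$. This union is the set of $\alpha$ for which the set \eqref{eq:diag} meets $A$, which proves (iii).
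\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:five}}]
If $t>s$, then $L_s\cap C_t$ is empty, and $[0,s]$ and $[t,1]$ form a cover of $L_s\cup C_t$. If $[t,s]$ is exposed, it is a cover of $L_s\cap C_t$, while $[0,1]$ is a cover of $L_s\cup C_t$. In both cases \eqref{eq:test} holds.

Now let $[t,s]\subseteq(\delta(y),\pi(y))$. From a cover of $L_s\cap C_t$, discard the intervals that miss $[t,s]$. Each remaining interval contains $\delta(y)$ or $\pi(y)$. Intervals with a common point can be replaced by the closure of their union at no extra cost, so two intervals suffice.

Given a cover of $L_s\cup C_t$, enlarge its intervals to relatively open intervals of $[0,1]$, at an arbitrarily small total cost, and let $S$ be their union. The closures of the components of $S$ again form a cover. By Proposition~\ref{prop:cover}, almost every $\gamma\notin S$ lies in some $I_z$. Such a $z$ is not in $L_s\cup C_t$, so $\delta(z)<t$ and $\pi(z)>s$. If such a $\gamma$ were smaller than $\inf K$ for a component $K\subseteq[0,s]$, then $\overline K$ would be hidden.

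Hence the components contained in $[0,s]$ fill an initial segment of $[0,1]$ up to a null set, and they can be replaced by one interval at no cost. Symmetrically, so can the components contained in $[t,1]$. No component is of both kinds, because $[t,s]$ is hidden. Any other component contains $[t,s]$, so there is at most one more.
\end{proof}

\end{document}
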